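# The number of k-abelian singletons: when the necklace bound is sharp and when it is not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karhumäki, Puzynina, Rao and Whiteland proved that there are $O(t^{N_m(k-1)-1})$ singleton $k$-abelian classes of words of length $t$ over $m$ letters, where $N_m(n)$ counts necklaces of length $n$. They conjectured that the exponent is always sharp. We prove this for $m\ge3$ and all $k$, and for $m=2$ and even $k$. We disprove it for $m=2$ and all large odd $k$, where we lower the exponent by an amount exponential in $k$. The proofs give a stability version of Mykkeltveit's theorem and settle Savage's problem on Gray codes for binary necklaces.

## 1. Introduction

Two words are *$k$-abelian equivalent* if every word of length at most $k$ occurs equally often in both. A *singleton* is a word equivalent only to itself. Throughout, $n=k-1\ge1$ and the alphabet has $m\ge2$ letters. Put
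$$N_m(n)=\frac1n\sum_{d\mid n}\varphi(d)m^{n/d},\qquad \Delta(n)=\frac1n\sum_{d\mid n,\ d\text{ even}}\varphi(d)2^{n/d}.$$
For even $n$ we have $\Delta(n)\sim 2^{n/2}/n$.

The *necklace graph* $G(m,n)$ has the $N_m(n)$ necklaces as vertices. Two necklaces are adjacent if they have representatives differing in one position. Call a binary word *even* or *odd* according to its number of 1s. Then $G(2,n)$ is bipartite, with $\Delta(n)$ more even than odd vertices [1, proof of Prop. 7.4].

### Previous results

Karhumäki, Puzynina, Rao and Whiteland [1] showed that the number of singletons of length $t$ is
$$\Theta\big(t^{\sigma(m,n)-1}\big)$$
for an integer $\sigma(m,n)$, called $s_{\max}$ there. Their main theorem is $\sigma(m,n)\le N_m(n)$, and they conjectured equality. The survey [2] records the same bound and conjecture. They verified equality for $m=2$ when $n\le15$ is odd or $n\le8$ is even. They also conjectured that, for even $n$, a longest path in $G(2,n)$ has $N_2(n)-\Delta(n)+1$ vertices.

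A Hamilton path in $G(m,n)$ implies $\sigma(m,n)=N_m(n)$. Whether $G(2,n)$ has one for all odd $n$ is a problem from Savage's survey [3]; see also [4, Problem P17]. For prime $n$ it follows from a conjecture of Degni and Drisko [5], which they verified for $n\le37$. In October 2026, Dzoba [6] extended the verification to all primes $n\le47$.

I know of no earlier improvement of the upper bound, and no earlier proof of its sharpness for infinitely many $k$.

### New results

**Theorem 1.**

(a) If $m\ge3$, or if $m=2$ and $n$ is odd, then $\sigma(m,n)=N_m(n)$.

(b) There is an absolute constant $c_0>0$ such that, for all sufficiently large even $n$,
$$N_2(n)-\Delta(n)+1\ \le\ \sigma(2,n)\ \le\ N_2(n)-c_0\frac{2^{n/2}}{n^2}.$$
The lower bound holds for every even $n$.

This decides the singleton conjecture of [1] for all but finitely many pairs $(m,k)$. In (b), the deficiency $N_2(n)-\sigma(2,n)$ is determined up to a factor $O(n)$. I do not determine its exact value, or the first even $n$ for which it is positive.

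The upper bound rests on the next theorem. The de Bruijn graph $B(m,n)$ has the words of length $n$ as vertices, and edges $au\to ub$ for letters $a,b$.

**Theorem 2 (stability).** There is an absolute constant $C$ with the following property. If the vertices of $B(2,n)$ are partitioned into $N_2(n)-\delta$ directed cycles, then the cycles whose length $L$ does not divide $n$ satisfy
$$\sum |L-n|\le Cn\big(\delta+2^{2n/5}\big).$$

The lower bounds rest on the following theorem. It settles Savage's problem and the longest-path conjecture of [1].

**Theorem 3.** The graph $G(m,n)$ has a Hamilton path if $m\ge3$ or $n$ is odd. For even $n$, the graph $G(2,n)$ has a path with $N_2(n)-\Delta(n)+1$ vertices.

The proof also establishes the Degni–Drisko conjecture (Corollary 9).

### Results used

Numbering in [1] refers to the arXiv version.

* **(R1)** [1, Prop. 6.5] There is a family of at least $\sigma(m,n)$ vertex-disjoint cycles in $B(m,n)$ with the following property. After each cycle is contracted, some walk visits every contracted cycle exactly once and every other vertex at most twice.
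* **(R2)** [1, Remark 6.6 and §7.1] If $G(m,n)$ has a path with $s$ vertices, then $\sigma(m,n)\ge s$.
* **(R3)** (Mykkeltveit [7]) The graph $B(m,n)$ has at most $N_m(n)$ vertex-disjoint cycles.
* **(R4)** (Fink [8]) For $d\ge2$, every perfect matching of the complete graph on $\{0,1\}^d$ extends to a Hamilton cycle by adding hypercube edges.

Theorem 3 and (R2) give all the lower bounds in Theorem 1. Sections 2 and 3 prove Theorem 2 and the new upper bound. Sections 4 and 5 prove Theorem 3.

## 2. Proof of the stability theorem

We may assume that $n$ is large. All implied constants are absolute. Write $x[a,b)=x_a\cdots x_{b-1}$.

A cycle of length $L$ corresponds to a bi-infinite sequence $x$ of least period $L$, up to shift. Its vertices are the $L$ distinct words $x[t,t+n)$. Call the cycle *pure* if $L\mid n$. The vertices of a pure cycle form a necklace. Consequently, **the set $X$ of vertices on impure cycles is closed under rotation.**

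For an impure cycle put $j=L-n\ne0$. Call the cycle *long* if $j>0$ and *short* if $j<0$. Let $S^+$ and $S^-$ be the sums of $|j|$ over the long and short cycles respectively, and put $S=S^++S^-$.

If $X$ consists of $V$ necklaces, there are $V-\delta$ impure cycles. Hence
$$S^+-S^-=|X|-n(V-\delta)\le n\delta. \tag{1}$$
Also $\delta\ge0$ by (R3). We will show that, apart from a few cycles, $S^-$ is at most a fixed fraction of $S^+$.

### 2.1 Critical positions

A *square of period $q$ centred at $s$* is an equality $x[s-q,s)=x[s,s+q)$. Position $s$ is *$R$-critical* if there is no such square with $1\le q\le R$.

**Lemma 4.** For every $\varepsilon>0$ there is $\gamma\in(0,1]$ such that the following holds for large $n$. If $M\le n$ and $1\le R\le\gamma n$, then at most $2^{\varepsilon n}$ words $x[0,M)$ arise from binary sequences $x$ with at most $\gamma n$ $R$-critical positions in $[0,M)$.

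*Proof.* We begin with a Lyndon-root argument of the kind used in [9]. Suppose $s$ is not $R$-critical, and let $q$ be the least period of a square centred at $s$. Then $x[s-q,s)$ is primitive. Let $e$ be the first position $\ge s$ with $x_e\ne x_{e-q}$, allowing $e=\infty$. Thus $e\ge s+q$.

If $e$ is finite, we claim that some $s'\in(s,e]$ is not the centre of any square of period at most $q$. Order the letters so that $x_e<x_{e-q}$. Choose $s'\in(e-q,e]$ so that $w=x[s'-q,s')$ is a Lyndon word, that is, strictly smaller than its other rotations. Then $x[s',s'+q)<w$. Each nonempty proper suffix of $w$ is strictly larger than the prefix of $w$ of the same length. So no nonempty suffix of $w$ is a prefix of $x[s',s'+q)$, which proves the claim.

Now start at $s=0$ and repeat the following step until the recorded intervals cover $[0,M)$.

* If $s$ is critical, record $\{s\}$ with its letter and move to $s+1$.
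* Otherwise record the interval $[s,\min(e,M+R))$ with its period $q$ and move to $s'$.

An interval of the second kind has length at least $q$, and $x_u=x_{u-q}$ throughout it. The periods strictly increase until the process meets a critical position. So, for any $Q$, at most $Q(\gamma n+1)$ recorded intervals have period at most $Q$.

Pass to a minimal subfamily with the same union. Each point lies in at most two of its intervals, so their periods sum to at most $4n$. The subfamily therefore has at most
$$\nu=(Q+1)(\gamma n+1)+4n/Q$$
members. With $Q=\lceil\gamma^{-1/2}\rceil$ we have $\nu=O(\sqrt\gamma\,n)$.

The subfamily and $x[-R,0)$ determine $x[0,M)$ from left to right. Encode the left endpoints, the right endpoints and the partial sums of the periods as three sets. This leaves at most
$$2^R3^\nu\Big(\sum_{i\le\nu}\binom{4n+1}{i}\Big)^3$$
possibilities. For small $\gamma$ this is at most $2^{\varepsilon n}$. ∎

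Let $c$ be the constant $\gamma$ given by Lemma 4 for $\varepsilon=1/100$. Fix
$$K=\lceil 6/c\rceil,\qquad J=\Big\lfloor \frac{c^2n}{40\cdot2^K}\Big\rfloor,\qquad \ell=2^KJ\le \frac{c^2n}{40}.$$
A short cycle is *good* if $|j|\le J$ and it has at least $cn$ $\ell$-critical positions per period. Otherwise it is *bad*. Let $b$ be the number of bad cycles.

### 2.2 There are few bad cycles

**Lemma 5.** $b\le 2^{2n/5}+O(S/n^2)$.

*Proof.* By Lemma 4, at most $n2^{n/100}$ short cycles have fewer than $cn$ $\ell$-critical positions per period. It remains to count the short cycles with $L<n-J$. Fix one sequence $x$ for each.

Split $[0,L)$, in a way depending only on $L$, into at most $Z$ intervals of length at most $J/2$, where $Z$ is a constant. Call these intervals *zones*. Choose $r=\lfloor\gamma' n\rfloor$, with the constant $\gamma'>0$ so small that $r\le J/2$ and each of the following counts is at most $2^{n/(100Z)}$:

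* the words of any given length $M\le n$ arising from an interval with at most $4r$ $r$-critical positions (use Lemma 4);
* the choices of at most $r$ positions in $[0,n)$, each with a letter.

Call $t$ a *switch* if $x_t\ne x_{t+n}$. In a zone $[a,a')$, let $e$ be least such that $[a,e)$ contains $r$ switches. Put $e=a'$ if the zone has fewer than $r$ switches. The zone is *productive* if $[e,a')$ contains more than $4r$ $r$-critical positions.

**Step 1: cycles with no productive zone.** Record $L$. For each zone, record $e$, the switches in $[a,e)$ with their letters, and the word $x[e,a')$. Also record one letter in each residue class modulo $\gcd(L,n)$.

At each position $t$ modulo $L$, either $x_t$ is recorded or $x_t=x_{t+n}$. So these data determine $x$. Since $L<n$ and $L\nmid n$, we have $\gcd(L,n)\le n/3$. The number of such cycles is therefore at most
$$n(n+1)^Z\,2^{n/50}\,2^{n/3}=o(2^{2n/5}).$$

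Let $b'$ count the cycles with a productive zone. It suffices to prove $b'=O(S/n^2)$.

Call a word of length $2r$ *critical* if no square is centred at its midpoint. Such a word has no period at most $r$. Hence two different occurrences of it start more than $r$ apart.

Let $Y$ be the set of $v\in X$ for which there is $\lambda\in[3r,n]$ such that the word
$$z=(\text{last }\lambda\text{ letters of }v)(\text{first }r\text{ letters of }v)$$
occurs in $v$, begins with a critical word, and ends with a critical word. We bound $|Y|$ from both sides.

**Step 2: $b'r^2=O(|Y|)$.** Take a productive zone $[a,a')$. Let $s_0$ be its first $r$-critical position that is at least $e+r$. The zone contains at least $r$ $r$-critical positions $s\ge s_0+2r$. For each such $s$ and each $t\in[a,e]$, put
$$v=x[s,t+n)\,x[t,s).$$
This is a rotation of $x[t,t+n)$, so $v\in X$.

Take $\lambda=s-s_0+r$, so that $z=x[s_0-r,s+r)$. This word occurs in $x$ again $L$ positions later. That occurrence lies inside $[s,t+n)$, because
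$$s_0-r+L>s,\qquad s+r+L\le t+J+L\le t+n.$$
Thus $v\in Y$.

Increasing $t$ by one changes $v$ exactly when $t$ is a switch, and different switches change different coordinates. So each $s$ gives at least $r$ distinct words $v$. Altogether there are at least $b'r^2$ triples (cycle, $s$, $v$).

Conversely, $v$ determines the critical word $x[s-r,s+r)$. This word occurs in $v$ centred at offset $L$, which leaves at most $n/r+1=O(1)$ choices for $L$. The first $L$ letters of $v$ then determine the cycle and $s$. This proves Step 2.

**Step 3: $|Y|=O(S)$.** Let $x$ now represent any impure cycle. We show that only $O(|j|)$ indices $i\in[0,L)$ satisfy $x[i-n,i)\in Y$. If $|j|>r$, this follows from $L=O(|j|)$. So assume $|j|\le r$.

Since $-n\equiv j\pmod L$, each such $i$ comes with some $\lambda\ge3r$ and some offset $h\in[-n,0]$ for which
$$z=x[i-\lambda,i)\,x[i+j,i+j+r)=x[i+h-\lambda,i+h+r). \tag{2}$$
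If $j<0$, the last $2r$ letters of $z$ have a central square of period $|j|$. So no such $i$ exists.

Suppose $j>0$. Sort the indices into $O(1)$ groups according to $(\lfloor i/r\rfloor,\lfloor h/r\rfloor)$. Let $i<i'$ lie in one group, with data $(\lambda,h)$ and $(\lambda',h')$. Put $u_0=\max(i-\lambda,i'-\lambda')$. Then $u_0+2r\le i$, and $x[u_0,u_0+2r)$ is critical. By (2), it occurs at both $u_0+h$ and $u_0+h'$. Since $|h-h'|<r$, we get $h=h'$.

Equation (2) for $i'$ and for $i$ now gives
$$x_u=x_{u+h}=x_{u+j}\qquad(i\le u<i').$$
Suppose the group had more than $2j$ members. Take $i,i'$ to be its extremes. Some member $i''$ then satisfies $i+j\le i''\le i'-j$, and so
$$x[i''-j,i'')=x[i''+j,i''+2j).$$
This is a central square in the last $2r$ letters of the word $z$ belonging to $i''$, a contradiction. So each group has at most $2j$ members.

Steps 2 and 3 give $b'=O(S/n^2)$. ∎

### 2.3 Long cycles outweigh good short cycles

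**Lemma 6.** $S^-\le(1-c/9)S^++2nb$.

*Proof.* Let $\mathcal X$ be the set of all shifts of the sequences of impure cycles. A cycle of length $L$ contributes $L$ elements.

For $x\in\mathcal X$, call a pair $(s,t)$ *free* if $x[s-q,s)\ne x[t,t+q)$ for all $1\le q\le\ell$. Let $D(x,s)$ be the least $a\in[0,\ell)$ such that $(s,s+a)$ is free, or $\ell$ if there is none. This number depends only on $x[s-\ell,s+2\ell)$. It is zero exactly when $s$ is $\ell$-critical.

Write $D=D(x,0)$. Define $D'$ in the same way as $D$, but using the pairs $(0,a+j)$.

For integers $a\ge0$ put
$$\psi(a)=\frac1K\sum_{i=1}^K\min(a,2^iJ),\qquad g(a)=\frac{\psi(a)}a\ \ (a>0),\qquad g(0)=0.$$
Thus $0\le g\le1$. Define the weight
$$\omega(x)=\Big(\frac c2+\frac1n\sum_{s=-n+3\ell}^{-2\ell-1}g(D(x,s))\Big)^{-1}.$$
It depends only on $x[-n+2\ell,0)$ and is at most $2/c$.

Consider the two words
$$x[-n+2\ell,0)\,x[0,2\ell)\qquad\text{and}\qquad x[-n+2\ell,0)\,x[j,j+2\ell).$$
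The second is a fixed rotation of $x[-n,0)$. Since $X$ is closed under rotation, each of the two words runs through $X$ exactly once as $x$ runs through $\mathcal X$. The numbers $\omega(x)\psi(D)$ and $\omega(x)\psi(D')$ are the values of one and the same function at these two words. Therefore
$$\sum_{x\in\mathcal X}\omega(x)\big(\psi(D')-\psi(D)\big)=0. \tag{3}$$

We need two pointwise estimates. If $j>0$, then $D'\ge\max(0,D-j)$. Since $\psi$ is nondecreasing and concave with $\psi(0)=0$,
$$\psi(D')-\psi(D)\ge-j\,g(D). \tag{4}$$

If $-J\le j<0$, then $D'=\min(D+|j|,\ell)$. Indeed, $(0,t)$ is never free for $-\ell\le t<0$, as one sees by taking $q=-t$. Hence $\psi(D')-\psi(D)\ge0$, and moreover
$$\psi(D')-\psi(D)\ge|j|\big(g(D)+\mathbf 1_{D=0}-3/K\big). \tag{5}$$
For $D=0$ the left side of (5) equals $|j|$. For $D>0$ it is at least $|j|\cdot\#\{i:2^iJ\ge D+J\}/K$. In the sum $Kg(D)=\sum_i\min(1,2^iJ/D)$, the terms with $2^iJ\le D$ total at most 2, and at most one $i$ satisfies $D<2^iJ<D+J$. This proves (5).

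For a cycle, put $\Gamma=\frac1n\sum_{s=0}^{L-1}g(D(x,s))$. Suppose $-J\le j\le cn/8$. Then $\Gamma\le2$, and the sum defining $\omega$ covers one period except for $j+5\ell\in[0,cn/4]$ positions. Thus, for every shift,
$$\frac1{\Gamma+c/2}\le\omega(x)\le\frac1{\Gamma+c/4}.$$

We now bound the contribution of each cycle to (3). In the second and fourth cases we use only $0\le\psi\le\ell$ and $\omega\le2/c$.

* A long cycle with $j\le cn/8$ contributes at least $-jn\Gamma/(\Gamma+c/4)\ge-(1-c/9)jn$, by (4).
* A long cycle with $j>cn/8$ has $L\le9j/c$. It contributes at least $-2L\ell/c\ge-jn/2$.
* A good short cycle contributes at least $|j|(n\Gamma+cn-3n/K)/(\Gamma+c/2)\ge|j|n$, by (5).
* A bad short cycle contributes at least $-2L\ell/c\ge-n^2$.

The values $|j|$ of the good cycles sum to at least $S^--nb$. So (3) gives
$$0\ge n(S^--nb)-n^2b-(1-c/9)nS^+.\qquad ∎$$

**Proof of Theorem 2.** Lemma 6 and (1) give $(c/9)S^+\le n\delta+2nb$. Hence $S\le2S^++2nb=O(n(\delta+b))$. By Lemma 5,
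$$S=O\big(n(\delta+2^{2n/5})\big)+O(S/n).$$
For large $n$ the last term can be absorbed into the left side. ∎

## 3. The improved upper bound

Let $n$ be even. Take cycles and a walk as in (R1), and write the number of cycles as $N_2(n)-d$. Then $d\ge0$ and $\sigma(2,n)\le N_2(n)-d$.

For each word $u$ of length $n-1$, the successor map on these cycles is a partial bijection from $\{0u,1u\}$ to $\{u0,u1\}$. Complete each such map to a bijection. This extends the family to a partition of $B(2,n)$ into cycles. By (R3), at most $d$ cycles are added. Also $\delta\le d$, so Theorem 2 gives
$$S=O\big(n(d+2^{2n/5})\big).$$

The added cycles contain at most $nd+S$ vertices, and at most $S$ of the original cycles are impure. Delete from the walk all visits to these vertices and to impure cycles. This removes at most $2nd+3S$ visits.

An edge $au\to ub$ between different pure cycles joins the necklaces of $ua$ and $ub$, which are adjacent in $G(2,n)$. So what remains of the walk consists of at most $2nd+3S+1$ disjoint paths in $G(2,n)$. They miss at most $d+S$ necklaces. Each path has at most one more even vertex than odd vertices. Hence
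$$\frac{2^{n/2}}n\le\Delta(n)\le2nd+4S+d+1=O\big(n(d+2^{2n/5})\big).$$
For large $n$ this forces $d\ge c_02^{n/2}/n^2$, which is the upper bound in Theorem 1(b). ∎

## 4. Paths through binary necklaces

Theorem 3 is trivial for $n=1$, so assume $n\ge2$ from now on. We study the Degni–Drisko order through the tent map. Itineraries, truncation and renormalisation are standard tools of kneading theory [10, 11]; we prove the facts about them that we need.

Let $T(t)=1-|2t-1|$ on $[0,1]$, with inverse branches $f_0(t)=t/2$ and $f_1(t)=1-t/2$. For a word $w=w_1\cdots w_n$, put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$. The interval $f_w([0,1])$ is the *cylinder* of $w$. On it, $T^n$ has slope $2^n$ if $w$ is even and $-2^n$ if $w$ is odd.

Identify $w$ with the fixed point of $f_w$. No periodic orbit contains $1/2$. So this identifies the words of length $n$ with the fixed points of $T^n$, and rotation with $T$. The induced order is the reflected Gray order: at the first difference, $0<1$ after an even prefix and $1<0$ after an odd prefix.

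Call $w$ *maximal* if it is the largest point of its orbit. Let $\mathcal L_n$ be the increasing list of maximal words, one for each necklace. We use three elementary facts.

* The list starts with $0^n,1^n$, because $T(t)>t$ on $(0,2/3)$. It ends with $10^{n-1}$.
* A nonconstant maximal word begins with 1, followed by a longest cyclic run of zeros.
* If $w\ne0^n$ is maximal, the least point of its orbit is $T(w)=2(1-w)$. Indeed, the least point must be the image of a point above $1/2$.

The *root* of a word is the primitive word of which it is a power.

**Lemma 7.** Let $x<y$ be consecutive in $\mathcal L_n$, and suppose the root of $y$ is even. Then $x$ and $y$ differ in exactly one position, and that position is followed by the letter 1.

*Proof.* We first show:

(†) No $z\in(x,y)$ satisfies $T^nz=y$ and $T^iz\le y$ for all $0\le i\le n$.

Suppose $z$ does. Put $T_h=\min(T,h)$, with $h\in(z,y)$ close to $y$. Since $T_y^n(z)=y$, continuity gives $T_h^n(z)>z$.

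For $1\le i\le n$, either $T^iy<y$, or $T^iy=y$ and $T^i$ has slope $+2^i$ at $y$, because the root is even. In both cases $T^ih<h$. Thus $T_h^n(h)<h$.

So $T_h^n$ has a fixed point in $(z,h)$. Its $T_h$-orbit avoids $h$, since $h$ is not fixed by $T_h^n$. It is therefore a $T$-orbit of period dividing $n$ with maximum in $(x,y)$. This contradicts consecutiveness and proves (†).

Write $x=pas$ and $y=p\bar as'$, where $a$ is a letter and $\bar a=1-a$. Put $e=|p|$. For $i\le e$ the map $T^i$ is affine on $[x,y]$. Since $x$ and $y$ are maximal,
$$T^it\le t\qquad(t\in[x,y],\ i\le e). \tag{6}$$
The map $T^{e+1}$ increases on the cylinder of $pa$ and decreases on that of $p\bar a$.

Suppose $s>s'$. Then the word $w=p\bar as$ lies in $(x,y)$. For $e<i<n$, the points $T^iw$ and $T^ix$ are the images of $w$ and $x$ under the same contraction. Hence
$$T^iw\le T^ix+(w-x)\le w.$$
Together with (6), this makes $w$ maximal, a contradiction.

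Suppose $s<s'$. Then $z=f_{pas'}(y)$ lies in $(x,y)$, and $T^iz=T^iy$ for $e<i\le n$. Together with (6), this contradicts (†).

So $s=s'$. This word is nonempty, since $p\bar a$ is odd and $y$ is even. Suppose $s=0s''$, and put $z=f_{pa1s''}(y)\in(x,y)$. Then
$$T^{e+1}z=1-T^{e+1}y\le1-2(1-y)\le y,$$
and $T^iz=T^iy$ for $e+1<i\le n$. This again contradicts (†). ∎

**Lemma 8.** Let $P$ be an odd, primitive, maximal word of length $e$, and let $n=de$. Let $\bar P$ be $P$ with its last letter flipped. The substitution $\theta:0\mapsto\bar P,\ 1\mapsto P$ maps $\mathcal L_d$, in order, onto a block of consecutive entries of $\mathcal L_n$. In particular, the predecessor of $P^d$ is $\bar P^d$.

*Proof.* For $e=1$ the substitution is the identity. Assume $e\ge2$, and let $p$ be the common prefix of $P$ and $\bar P$, of length $e-1$.

Let $\alpha<\beta$ be the fixed points of $f_{\bar P}$ and $f_P$. Put $I=[\alpha,f_P(\alpha)]$. This interval contains $\beta$ and lies in the cylinder of $p$, on which $T^e$ is tent-shaped. Both $f_P$ and $f_{\bar P}$ map $I$ into itself, and $T^e(I)\subseteq[\alpha,1]$.

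Let $F(t)=\max_{0<i<e}T^it$. We claim that $F(t)\le t$ on $I$. Since $F(\beta)<\beta$, it suffices to rule out $F(z)=z$ for $z\in I\setminus\{\alpha\}$.

Such a $z$ has a period $i<e$ and is the maximum of its orbit. All its iterates under $T^e$ therefore lie in $[\alpha,z]$, so their itineraries begin with $p$. These iterates include all its iterates under $T^g$, where $g=\gcd(i,e)\le|p|$. Hence the itinerary of $z$ has period $g$, and $T^ez=z$. This forces $z\in\{\alpha,\beta\}$, a contradiction. The claim follows.

A maximal word of length $n$ in $I$ has all its $T^e$-iterates in $I$, so it has the form $\theta(w)$. Conversely, every $\theta(w)$ lies in $I$. By the claim, the maximum of its orbit is attained at a rotation by whole blocks. Finally, $\theta$ preserves parity and $\bar P<P$, so $\theta$ preserves order. Thus $\theta(w)$ is maximal exactly when $w$ is. ∎

**Corollary 9 (the Degni–Drisko conjecture).** Represent each binary necklace by its least rotation in the reflected Gray order, and list the representatives increasingly. Consecutive words differ in one bit, except immediately after a proper power of an odd primitive word.

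*Proof.* The list starts with $0^n,0^{n-1}1$. After $0^n$, it consists of the nonzero words of $\mathcal L_n$ in reverse order, each rotated by one position. Apply Lemmas 7 and 8. ∎

Dzoba [6, Theorem A] proved that, for a prime $n\ge7$, this property yields a single-track Gray code of length $n$ and period $2^n-2$. That conclusion is now unconditional.

Call a word *exceptional* if it is even but its root is odd. There are no exceptional words for odd $n$. For even $n$, every exceptional word is a square, and $1^n$ is one of them.

Pair each nonzero entry of $\mathcal L_n$ that has an even root with its predecessor. By Lemma 7, that predecessor is odd. By Lemma 8, the successor of an odd entry has an even root. So the pairs partition $\mathcal L_n$, apart from $0^n$, $10^{n-1}$ and the exceptional entries. Comparing parities shows that there are exactly $\Delta(n)$ exceptional necklaces. The next proposition therefore proves the binary part of Theorem 3.

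**Proposition 10.** The graph $G(2,n)$ has a path from $1^n$ to $0^n$ that contains every non-exceptional necklace.

*Proof.* Start at $1^n$ and move up $\mathcal L_n$. Step to the next entry unless it is $P^d$ with $P$ odd and primitive and $d\ge2$. In that case the current entry is $\bar P^d$. Jump from it to $P\bar P^{d-1}=\theta(10^{d-1})$, the last entry of the block in Lemma 8. On reaching $10^{n-1}$, append $0^n$. Each move changes one letter, so we obtain a path $\Pi_0$.

Consider one jump. Here $|P|\ge2$, so both $P$ and $\bar P$ begin with 1. The skipped words are the $\theta(w)$ with $w\in\mathcal L_d\setminus\{0^d,10^{d-1}\}$. Each begins with $P1$ and contains at least two blocks $P$.

Define $\rho\ge1$ by requiring that $P1$ begin with $10^\rho1$. In every skipped word, the longest cyclic zero runs have length $\rho$, and each block $P$ supplies one. In particular, **a skipped word never has a unique longest zero run.**

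The substitution $\theta$ sends exceptional words to exceptional words. It therefore suffices to insert into $\Pi_0$ the images of the pairs of $\mathcal L_d$.

By Lemma 7, the two words of such an image differ in one letter, which is followed by a block $P$. Rotate them to the form $u0,u1$. Then $u$ begins with $10^\rho1$. Let $u'$ be obtained by changing this second 1 to 0.

In both $u'0$ and $u'1$, the first zero run is longer than $\rho$ and all others have length at most $\rho$. So both words are maximal, primitive and not skipped. They differ only in the last letter, so they are consecutive in $\mathcal L_n$. Hence they form an edge of $\Pi_0$. Replace that edge by
$$u'0,\quad u0,\quad u1,\quad u'1.$$

It remains to check that different pairs use different edges, even when they come from different jumps. One of $u0,u1$ has at least three blocks $P$, and our change affects at most two zero runs. So $\rho$ is the largest length of a zero run other than the first in $u'0$ or $u'1$. Thus $u'$ determines $\rho$, and hence $u$. ∎

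## 5. Larger alphabets

Add a new letter $*$ to an alphabet of size $q\ge2$. The *pattern* of a word is the binary word with 0 at each $*$ and 1 elsewhere.

We use the following observation. If a binary word $w$ of length $n$ is not primitive, then $\sum_t w_t\zeta^t=0$, where $\zeta=e^{2\pi i/n}$. Consequently:

**(O)** In any binary word, at most one occurrence of 1 has the property that changing it to 0 gives a non-primitive word.

Represent patterns by their lexicographically least rotations. We arrange the patterns containing a 0 in the standard necklace tree, with top vertex $01^{n-1}$. The *parent* of a pattern $v01^t$ with at least two zeros is $v1^{t+1}$.

This parent is a Lyndon word. Indeed, a nontrivial rotation starting inside $v$ begins with $v'1$, where $v'$ is a proper suffix of $v$. The word $v'0$ is already at least the prefix of $v$ of the same length. All other nontrivial rotations begin with 1, whereas $v$ begins with 0. Hence non-primitive patterns are leaves.

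Let $\pi$ be a primitive pattern with $w$ ones. The words with pattern exactly $\pi$ represent distinct necklaces. They form a copy of the Cartesian power $K_q^w$, which we call the *fibre* of $\pi$. The *direction* of an edge is the position it changes. A *line* consists of the $q$ words obtained by varying one position.

Suppose $w\ge2$. Each child of $\pi$ ends in 1, so it differs from $\pi$ in a position other than $n$. Thus there are at most $w-1$ children. By (O), at most one child is non-primitive. If there is one, call the position where it differs from $\pi$ *special* for $\pi$. For $w=1$, no position is declared special.

Let $H_\pi$ be the subgraph of $G(q+1,n)$ induced by the necklaces whose pattern is $\pi$ or a descendant of $\pi$.

**Lemma 11.** Let $\pi$ be primitive. Every edge of its fibre with non-special direction lies on a Hamilton cycle of $H_\pi$.

*Proof.* We use induction on $w$. For $w=1$, the graph $H_\pi$ is $K_{q+1}$, and the statement is clear.

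For $w\ge2$, use the modular Gray cycle of $K_q^w$. Its step $t\in[1,q^w]$ increments coordinate number $1+\min(v,w-1)$ modulo $q$, where $q^v$ is the largest power of $q$ dividing $t$. This Hamilton cycle has:

* an edge in every direction;
* an edge in every line of the first direction;
* at least $w$ edges in the first direction and at least $w-1$ in the second.

If there is a special position, take it as the first direction and $n$ as the second. Otherwise take $n$ as the first. Permute the letters in each coordinate so that the cycle contains the prescribed edge.

There are now enough edges in direction $n$ to assign a different one, other than the prescribed edge, to each primitive child. Suppose $xy$ is assigned to the child that differs from $\pi$ at position $i$. Putting $*$ at position $i$ gives an edge $x'y'$ in the child's fibre, again in direction $n$. By induction, the child's graph has a Hamilton path from $x'$ to $y'$. Insert this path between $x$ and $y$.

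Finally, take each necklace whose pattern is the non-primitive child, if there is one. Choose a representative with exactly that pattern. It is adjacent to all vertices of a line in the special direction, and distinct necklaces give distinct lines. Insert it into a cycle edge of that line. The prescribed edge is untouched throughout. ∎

Taking $\pi=01^{n-1}$ gives a Hamilton cycle on all necklaces containing $*$. Every necklace without $*$ has a neighbour on this cycle. Hence **a Hamilton path of $G(q,n)$ extends to one of $G(q+1,n)$.**

With Proposition 10, this proves Theorem 3 for odd $n$ and for $n=2$. One base case remains.

**Proposition 12.** If $n=2h\ge4$, then $G(3,n)$ has a Hamilton path.

*Proof.* Use the alphabet $\{0,1,*\}$. Let $\Pi$ be the path of Proposition 10, and let $E$ be the set of binary necklaces it misses. Each $z\in E$ is an exceptional, nonconstant square $QQ$.

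Rotate $Q$ to the form $ap$, where $a$ is a letter and $p$ is even. If $Q$ is even, then $a=0$. If $Q$ is odd, then $a=1$, and by (O) we can choose this 1 so that $0p$ is primitive or equals $0^h$. In that case $(0p)^2\notin E$. Hence different members of $E$ give different words $p$.

For each $z=apap$ in $E$, consider the necklace $y=\bar apap$. It is odd, so it is an interior vertex of $\Pi$. It determines $p$, because it has exactly one pair of antipodal positions carrying different letters.

Flipping position 1 of $y$ gives $z$, which is not on $\Pi$. Flipping position $h+1$ accounts for at most one of the two neighbours of $y$ on $\Pi$. So $y$ has a neighbour $y'=\bar auav$ on $\Pi$, where $(u,v)$ differs from $(p,p)$ in one letter.

Call the ordered pairs $(p,p)$ and $(u,v)$ *used*. Since $p$ is the even member of $\{u,v\}$, different $z$ give different unordered pairs.

The words $*ubv$, with $b\in\{0,1\}$ and $u,v\in\{0,1\}^{h-1}$, form a hypercube of dimension $n-1$. We pair up all its vertices by disjoint paths whose interiors lie outside it.

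1. Close $\Pi$ with a dummy edge between $0^n$ and $1^n$. For each $z\in E$, delete the edge $yy'$. Extend the path at $y$ by $z$ and then $*pap$. Extend the path at $y'$ by $*uav$. The resulting paths cover all binary necklaces. (Here $E\neq\emptyset$, since $\Delta(n)>1$.)
2. For each $z\in E$, take the path $*p\bar ap,\ {*p}{*p},\ {*u}{*v},\ *u\bar av$.
3. For each unused ordered pair $(u,v)$, take the edge from $*u0v$ to $*u1v$. Insert each still uncovered necklace ${*u}{*v}={*v}{*u}$ into the edge for $(u,v)$ or the edge for $(v,u)$.

For each unordered pair of distinct words $u,v$, one edge from item 3 is left without an insertion. This gives $\binom{2^{h-1}}2\ge h-1$ spare edges in direction $h+1$.

The pattern $01^{n-1}$ has $h-1$ primitive children $\pi$, with second zero at a position $i\in[2,h]$. Position $h+1$ is not special for any of them, because $\zeta+\zeta^i+\zeta^{h+1}=\zeta^i\ne0$. So, by Lemma 11, we can insert a Hamilton path of each $H_\pi$ into its own spare edge, as in the proof of that lemma.

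Our paths now partition the vertices of $G(3,n)$. Their pairs of endpoints form a perfect matching of the complete graph on the hypercube vertices. By (R4), hypercube edges join the paths into a single cycle. Deleting the dummy edge leaves a Hamilton path of $G(3,n)$. ∎

This completes the proof of Theorem 3, and with it the proof of Theorem 1.
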